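\documentclass[12pt]{article}

\usepackage[utf8]{inputenc}
\usepackage{amsfonts,amssymb,amsmath,amsthm}
\usepackage{fullpage}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\newcommand{\Prob}{\mathbb{P}}
\newcommand{\Tree}{\mathrm{Tree}}
\newcommand{\Dbl}{\mathrm{Dbl}}
\newcommand{\din}{\delta_{\mathrm{in}}}
\newcommand{\dout}{\delta_{\mathrm{out}}}

\begin{document}

\title{Exponential speedup by quantum walk on planar graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We construct series-parallel graphs of maximum degree three which the continuous-time quantum walk
traverses in time $O(s^4)$ with constant probability. A classical algorithm making $2^s$ queries to the
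adjacency oracle traverses them with probability at most $2^{-s}$. Thus an exponential speedup by quantum
walk is possible on planar graphs, and even in treewidth two. The same separation holds for estimating the
return amplitude of the walk. Our graphs consist of trees glued leaf to leaf by the identity map, with no
random weld and no expander.
\end{abstract}

\noindent AMS Subject classification codes (2020): 68Q12, 68Q17, 81P68, 05C10.

\section{Introduction}

The continuous-time quantum walk was introduced by Farhi and Gutmann \cite{FG98} as a way of searching a
graph. In the form used here, it is the evolution $e^{-itA}$, where $A$ is the adjacency matrix. Childs, Farhi
and Gutmann \cite{CFG02} considered two complete binary trees whose corresponding leaves are identified. On
this planar graph a quantum walk goes from one root to the other in linear time, whereas the random walk needs
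exponential time. This is not an algorithmic speedup, because a classical algorithm can detect its wrong turns
by measuring the distance to the leaves.

Childs, Cleve, Deotto, Farhi, Gutmann and Spielman \cite{CCD03} obtained an exponential speedup over all
classical algorithms by welding the two trees along a random cycle. We use their model. The vertices have
distinct random binary names, long enough that a name cannot be guessed. There are two special vertices, the
{\em entrance} and the {\em exit}. Given a name, an oracle returns the names of the neighbours and says
whether the vertex is the exit. The {\em traversal problem} is to find the name of the exit, given the name of
the entrance.

The welded trees have since been adapted to property testing \cite{BCG20} and pathfinding \cite{Li23}, and
generalized to random hierarchical graphs \cite{BLH23}. Related constructions, building on work of Hastings
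\cite{Has21}, give separations for Hamiltonians with no sign problem \cite{GHV21,HLS26}. All these exponential
lower bounds rest on a highly connected part of the graph in which cycles are hard to find, and this part
destroys the planarity of the original example. They leave open whether the walk can have an exponential
advantage on planar graphs, on graphs of bounded treewidth, or in any class excluding a fixed minor. The
strongest result we know in such a class is due to Zhan, Kimmel and Hassidim \cite{ZKH12}. They use a walk on
a tree to evaluate certain NAND formulas of depth $s$ in polynomial time, and prove a classical lower bound of
$s^{\Omega(\log\log s)}$ queries to the leaves.

We answer the question for all three classes at once. Recall that a graph is {\em series-parallel} if it has
no $K_4$ minor, or equivalently if its treewidth is at most two. Such a graph is planar. We write $\din$ and
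$\dout$ for the unit vectors at the entrance and at the exit.

\begin{theorem} \label{th-main}
There is a constant $C$ such that, for every integer $s\geq 1$, there is a random graph $G$ with the following
properties.
\begin{enumerate}
\item $G$ is always a simple, unweighted series-parallel graph of maximum degree three, with
$2^{O(s^2\log (s+1))}$ vertices.
\item For every realization of $G$ and every $T\geq Cs^4$,
$$ \frac1T\int_0^T \big|\langle \dout, e^{-itA}\din\rangle\big|^2\,dt \geq \frac1{60}. $$
\item A randomized classical algorithm making at most $2^s$ queries solves the traversal problem on $G$ with
probability at most $2^{-s}$.
\end{enumerate}
\end{theorem}

On a graph of bounded degree, $e^{-itA}$ can be implemented to constant accuracy with $O(t\log t)$ queries,
and with a number of gates polynomial in $t$ and in the length of the names \cite{BCK15}. So running the walk
for a random time finds the exit with $s^{4+o(1)}$ queries, in polynomial time. In terms of the number $N$ of
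vertices, the walk takes time polylogarithmic in $N$ and the classical bound is
$2^{\Omega(\sqrt{\log N/\log\log N})}$.

The graphs are defined in section \ref{sect-graphs}. We start from a tree glued to its mirror image, as in
\cite{CFG02}. At many vertices we attach a false parent, called a decoy, which is itself part of a glued tree
and has decoys of its own. The idea of hiding a graph among recursively attached imitations is due to Hastings
\cite{Has21} and was developed by Gily\'en, Hastings and Vazirani \cite{GHV21}. Their imitations are trees,
which suffices when the hidden graph looks like a tree. Our graph has many short cycles, so the decoys must
reproduce them. In section \ref{sect-walk} we show that the decoys do not stop the quantum walk: at energy
zero, a decoy reflects almost everything that enters it through a single edge.

Finally, we prove the classical lower bound. An algorithm may recognize a decoy either by reaching the place
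where the recursion stops, or by looking for a cycle through the true parent. In section \ref{sect-life} we
hide the end of the recursion by giving the decoys random lifetimes. In section \ref{sect-cross} we show that
crossing a glued tree requires crossing two disjoint smaller ones. Repeating this doubling gives the
exponential bound. We deduce the same separation for the return amplitude (Corollary \ref{cor-return}).

\section{Glued trees with decoys} \label{sect-graphs}

We fix $s\geq1$ and set
\begin{gather*}
J=s+2,\qquad \lambda=6J,\qquad n=2\lambda J+1,\qquad r=64J^2,\\
a=\lceil\log_2(4n)\rceil,\qquad k=2a+7,\qquad b=2^k,\qquad M=b^2.
\end{gather*}
Thus $n$ and $r$ are $O(s^2)$, $2^a=O(n)$ and $b=O(n^2)$.

Let $\beta=\beta_0\beta_1\cdots\beta_{d-1}$ be a word in the letters $1$ and $2$. We denote by $\Tree(\beta)$
the rooted tree of height $d$ in which each vertex of depth $j<d$ has $\beta_j$ children. Its {\em double}
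$\Dbl(\beta)$ consists of two copies of this tree, called its {\em sides}, with corresponding leaves
identified. The two roots are the {\em terminals}, and all other vertices are {\em interior}. We use the word
$$ w=11\,(21)^k\,(12)^k, $$
where powers denote repetition. A copy of $\Tree(w)$ is called a {\em fan}. It has $M$ leaves and its root has
one child.

Put $D_i=\Dbl(w^i)$. Then $D_0$ is a single vertex, and $D_i$ consists of two fans whose corresponding leaves
are joined by $M$ copies of $D_{i-1}$. The copies of $D_j$, $j\geq1$, which occur in this recursive
description are the {\em cells of rank $j$}. Their terminals are {\em junctions of rank $j$}.

\begin{definition}
A {\em block} is a graph of one of the following two kinds.
\begin{itemize}
\item[-] The {\em core} is $\Dbl\big(1\,(21)^a\,w^n\big)$. Its terminals are the entrance and the exit. It
contains $2^a$ cells of rank $n$.
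\item[-] A {\em decoy of rank $i$}, $1\leq i\leq n-1$, is obtained from $D_{i+1}$ by deleting the interior of
one cell of rank $i$. One terminal of the deleted cell is called the {\em foot}. The root of the fan
containing the foot is the {\em head}. The cells of the decoy are the $M-1$ remaining cells of rank $i$ and
the cells inside them. Its junctions are the terminals of these cells, together with the head, which has rank
$i+1$.
\end{itemize}
A junction of rank at most $n-1$ has two {\em slots} if it is a head, and one slot otherwise. To {\em fill} a
slot at a junction $c$ of rank $i$ is to add a new decoy of rank $i$ and to identify its foot with $c$.
\end{definition}

Start from the core, fill all its slots, then all the slots of the new decoys, and so on. The blocks obtained
form an infinite tree rooted at the core. The depth $|B|$ of a block $B$ in this tree is its
{\em generation}. The {\em lineage} of $B$ consists of $B$ and its ancestors, the core being excluded. We give
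the decoys independent {\em lifetimes} $\ell(B)$ with law
\begin{equation} \label{eq-life}
\Prob(\ell=\infty)=\frac34,\qquad \Prob(\ell=i)=\frac1{4r}\quad(0\leq i\leq r-1).
\end{equation}

\begin{definition}
A block $B'$ is {\em alive} if $\ell(B)>|B'|-|B|$ for every $B$ in its lineage. The graph $G$ is the union of
the alive blocks of generation less than $r$.
\end{definition}

The core is alive, and so is the parent of any alive decoy. Hence $G$ is connected.

\begin{lemma} \label{lem-size}
$G$ is a simple series-parallel graph of maximum degree three. It has fewer than $N_0$ vertices, for a
deterministic number $N_0=2^{O(s^2\log(s+1))}$.
\end{lemma}

\begin{proof}
The double of a tree is built from edges by series and parallel compositions, so it has no $K_4$ minor. This
property is preserved by taking subgraphs and by gluing two graphs at one vertex. Within its block, a head or
a foot has degree one, a junction other than a head has degree two, and every vertex has degree at most three.
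So degrees remain at most three when slots are filled. No multiple edges are created.

Apart from $O(2^a)$ vertices of the core, $G$ is covered by pairs of opposite fans. Say that the outermost
pair of a copy of $D_i$ has level $i$; the outermost pair of a decoy of rank $i$ then has level $i+1$. We
arrange the pairs in a forest, whose roots are the $2^a$ pairs of level $n$ in the core. A pair of level $i$
has three kinds of children:
\begin{itemize}
\item[-] at most $M$ pairs of level $i-1$ directly inside it, in the same block;
\item[-] at most $2M$ pairs of level $i$, from the decoys attached at its leaves;
\item[-] at most two pairs of level $i+1$, from the decoys attached at a root which is a head.
\end{itemize}
A descending path in this forest has fewer than $r$ steps of the last two kinds, since each increases the
generation. It therefore has fewer than $n+r$ steps of the first kind. So there are at most
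$2^a(3M+2)^{n+2r}$ pairs, each with $O(kM)$ vertices.
\end{proof}

\section{The quantum walk} \label{sect-walk}

In this section $G$ is an arbitrary realization. We show that $\din-\dout$ has a large component in the kernel
of $A$, while $\din+\dout$ has little spectral weight near zero. Zero modes are used for traversal in
\cite{BLH23}. Bounding spectral weight by means of a preimage follows the effective spectral gap lemma of
\cite{LMR11}.

\begin{lemma} \label{lem-vectors}
There are real vectors $\psi$, $\varphi$ and $\xi$ on $G$ such that
\begin{gather}
A\psi=0,\qquad \langle\psi,\din\rangle=1,\qquad\langle\psi,\dout\rangle=-1,\qquad \|\psi\|^2\leq 6,
\label{eq-psi}\\
A\varphi=\din+\dout+\xi,\qquad \langle\varphi,\dout\rangle=0,\qquad \|\varphi\|=O(n^2),\qquad
\|\xi\|\leq 1/8. \label{eq-phi}
\end{gather}
\end{lemma}

\begin{proof}
Write the word of the core as $\beta_0\beta_1\cdots\beta_{2L}$, so that $\beta_0=1$. The glued leaves and all
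junctions of the core have odd depth. For $0\leq j\leq L$, put
$$ \psi_j=\frac{(-1)^j}{\beta_1\beta_3\cdots\beta_{2j-1}},\qquad
\varphi_j=\frac{(-1)^j}{\beta_2\beta_4\cdots\beta_{2j}},\qquad
\mu_j=\prod_{i=1}^j\frac{\beta_{2i-1}}{\beta_{2i}}. $$
If $\nu_d=\beta_0\cdots\beta_{d-1}$ is the number of vertices of depth $d$ on one side, then
$\nu_{2j+1}\varphi_j^2=\mu_j$ and $\nu_{2j}\psi_j^2\leq1/\mu_j$. The sequence $\mu_j$ begins with
$1,2,\dots,2^a$. Along each copy of $w$ it then takes the values
$2^a,2^{a+1},\dots,2^{a+k},\dots,2^{a+1},2^a$. Therefore
\begin{equation} \label{eq-mu}
\sum_j \frac1{\mu_j}\leq 2+4n2^{-a}\leq3,\qquad \sum_j\mu_j\leq 2^{a+1}+3n2^ab=O(n^4).
\end{equation}
Moreover, $\mu_j=2^a$ when $2j+1$ is the depth of a junction.

Let $\psi$ be equal to $\psi_j$ at depth $2j$ on the entrance side of the core, to $-\psi_j$ at depth $2j$ on
the exit side, and to $0$ elsewhere. Then $A\psi$ vanishes at the glued leaves by antisymmetry. It vanishes at
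the other vertices of odd depth because $\psi_j+\beta_{2j+1}\psi_{j+1}=0$. No other vertex of $G$ is adjacent
to the support of $\psi$, since decoys are attached at odd depths. With (\ref{eq-mu}), this gives
(\ref{eq-psi}).

On the core, let $\varphi$ be equal to $\varphi_j$ at depth $2j+1$ on both sides, and to $0$ at even depths.
Since $\varphi_0=1$ and $\varphi_{j-1}+\beta_{2j}\varphi_j=0$, the adjacency matrix of the core maps it to
$\din+\dout$. Summing over the junctions $c$ of the core, we have
\begin{equation} \label{eq-junctions}
\sum_c\varphi(c)^2\leq 2n2^a.
\end{equation}

We now extend $\varphi$ into the decoys. Let $c$ be a junction of the core whose slot is filled. It is a leaf
of a fan of the decoy. The last $2k$ steps of this fan consist of copies of $\Tree((12)^k)$; let $S$ be the
copy containing $c$. It has $b$ leaves. Define $\chi$ on $S$ to be $0$ at odd depths of $S$, and at a vertex
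$v$ of depth $2j$ put
$$ \chi(v)=\begin{cases}(-1)^j(1-2^{-j})&\text{if $v$ is on the path from the root of $S$ to $c$,}\\
(-1)^j(-2^{-j})&\text{otherwise.}\end{cases} $$
The values of $\chi$ at the parent and the two children of any vertex of odd depth sum to zero. Also, $\chi$
vanishes at the root of $S$, and $|\chi(c)|=1-1/b$. Depth $2j$ contributes $1-2^{-j}$ to $\|\chi\|^2$, so
$\|\chi\|^2\leq k$. We set $\varphi=\varphi(c)\chi/\chi(c)$ on each such $S$, and $\varphi=0$ at all remaining
vertices. By (\ref{eq-junctions}) this adds at most $8kn2^a$ to $\|\varphi\|^2$, which is thus $O(n^4)$.

The vector $\xi=A\varphi-\din-\dout$ is supported on the neighbours, outside $S$, of the leaves of $S$ other
than $c$. There are $b-1$ such leaves in each $S$. Each has at most two such neighbours and carries a value of
modulus $|\varphi(c)|/(b-1)$. All these neighbours are distinct. Hence
$$ \|\xi\|^2\leq\frac{2}{b-1}\sum_c\varphi(c)^2\leq\frac{4n2^a}{b-1}\leq\frac{2^{2a}}{2^{2a+7}-1}
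\leq\frac1{64}. \qedhere $$
\end{proof}

For $T>0$, consider the probability density $\rho(t)=\frac2T\big(1-\frac tT\big)$ on $[0,T]$. We define the
{\em averaged return amplitude}
$$ R_T(G)=\int_0^T\rho(t)\,\mathrm{Re}\,\langle\din,e^{-itA}\din\rangle\,dt. $$
Let $G^+$ be the graph obtained from $G$ by adding one pendant vertex at the exit.

\begin{proposition} \label{prop-walk}
There is a constant $C$ such that, for $T\geq Cs^4$,
$$ \frac1T\int_0^T \big|\langle \dout, e^{-itA}\din\rangle\big|^2\,dt \geq \frac1{60},\qquad
R_T(G)\geq\frac16,\qquad R_T(G^+)\leq\frac1{16}. $$
\end{proposition}

\begin{proof}
Choose $C$ so that $Cs^4\geq16(\|\varphi\|+1)$. The function
$$ f(x)=\int_0^T\rho(t)\cos(xt)\,dt=\left(\frac{\sin(xT/2)}{xT/2}\right)^2 $$
satisfies $0\leq f\leq1$, $f(0)=1$ and $x^2f(x)\leq4/T^2$. Put $\|v\|_f=\|f(A)^{1/2}v\|$. By the spectral
theorem, for all real vectors $v$ and $v'$,
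\begin{equation} \label{eq-f}
\|v\|_f^2\geq\frac{\langle v,\psi\rangle^2}{\|\psi\|^2},\qquad
\|v\|_f\leq\frac2T\|v'\|+\|Av'-v\|.
\end{equation}
So Lemma \ref{lem-vectors} gives $\|\din-\dout\|_f^2\geq2/3$ and $\|\din+\dout\|_f\leq1/4$. It follows that
$$ \int_0^T\rho(t)\,\mathrm{Re}\,\langle\dout,e^{-itA}\din\rangle\,dt
=\frac{\|\din+\dout\|_f^2-\|\din-\dout\|_f^2}4\leq-\frac{29}{192}. $$
Since $\int_0^T\rho^2=4/(3T)$, the Cauchy--Schwarz inequality bounds the first quantity of the statement from
below by $\frac34(29/192)^2>1/60$.

Next, $R_T(G)=\|\din\|_f^2\geq1/6$ by (\ref{eq-f}). On $G^+$, extend $\varphi$ by the value $-1$ at the new
vertex. The adjacency matrix of $G^+$ maps this vector to $\din+\xi$. The second inequality of (\ref{eq-f})
holds on any graph, and gives $R_T(G^+)\leq1/16$.
\end{proof}

\section{Hidden lifetimes} \label{sect-life}

As in \cite{CCD03}, the random names force a classical algorithm to move along edges. We first study
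algorithms of this kind, in a form which also makes sense on infinite graphs.

\begin{definition}
Give the vertices of a graph independent uniform labels in $[0,1]$. An {\em explorer} is a randomized
algorithm which receives the label of a starting vertex, and may query any label it has seen. The answer is
the set of labels of the neighbours, together with the rank of the queried vertex if it is a junction. A
vertex is {\em discovered} when its label has been seen.
\end{definition}

Unless stated otherwise, explorers start at the entrance. An isomorphism of graphs which respects the starting
vertex and the ranks preserves the law of the run.

We compare $G$ with two untruncated graphs. Let $G_\infty$ be the union of all alive blocks. Let
$G_*\subset G_\infty$ be the union of the core and of the decoys whose whole lineage has infinite lifetime.
Thus $G_*$ is obtained from the core by filling each slot, recursively and independently, with probability
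$3/4$.

Consider the following game on the tree of blocks. The player knows the tree but not the lifetimes. A move
consists in {\em testing} a new decoy, whose parent must be the core or a block already found alive. The
player learns whether the decoy is alive.

\begin{lemma} \label{lem-game}
With $q$ tests, the player finds an alive block of generation $r$ with probability at most
$3q\sqrt r\,2^{-\sqrt r/2}$.
\end{lemma}

\begin{proof}
We may assume that the player is deterministic and stops on winning, so that all tests are in generations at
most $r$. We give the player additional information. Suppose that it tests a block $B_0$ of generation $d$,
with lineage $B_0,B_1,\dots,B_{d-1}$, where $|B_i|=d-i$. The parent of $B_0$ is alive, so $\ell(B_i)\geq i$
for all $i$. A referee answers the questions ``is $\ell(B_i)=i$?'' in the order $i=d-1,\dots,0$, and stops at
the first yes. The block $B_0$ is alive exactly when all answers are no.

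A block for which a yes has been given is {\em expired}. A decoy is {\em active} if it has been found alive
and its lineage contains no expired block. For an active $B$, let $\eta(B)$ be the largest $i$ for which ``is
$\ell(B)=i$?'' has been answered. All that is known about its lifetime is that $\ell(B)>\eta(B)$.
Conditionally on the answers, the lifetimes remain independent. Put
$$ \alpha=\frac1{2\sqrt r},\qquad\theta=1+\alpha,\qquad \Phi=\sum_{B\text{ active}}\theta^{\eta(B)}. $$
We claim that a test increases $\Phi$ by at most $1/\alpha$ in conditional expectation.

Suppose first that the lineage of $B_0$ contains an expired block, and let $E$ be the one closest to the core.
It expired during a test in generation $|E|+\ell(E)\geq d$. That test already settled the present questions
about the ancestors of $E$. New answers therefore concern only $E$ and its descendants, which cannot be
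active. So $\Phi$ does not change.

Otherwise $B_1,\dots,B_{d-1}$ are active and $\eta(B_i)\geq i-1$. If the present question about $B_i$ has been
answered before, then so have those about its ancestors. Hence the new questions are those about
$B_0,\dots,B_{m-1}$, for some $m\geq1$. Before the test, these blocks contribute
$$ \sum_{i=1}^{m-1}\theta^{i-1}=\frac{\theta^{m-1}-1}\alpha $$
to $\Phi$. By (\ref{eq-life}), and because $m\leq r$, each new question has answer yes with conditional
probability at least $1/(4r)=\alpha^2$, independently of the others. After the test, a block $B_i$ with $i<m$
can be active only if the answers for $B_i,\dots,B_{m-1}$ are all no, and it then contributes $\theta^i$. The
expected contribution of these blocks is therefore at most
$$ \sum_{i=0}^{m-1}\theta^i(1-\alpha^2)^{m-i}=\theta^m\sum_{j=1}^m(1-\alpha)^j
\leq\frac{\theta^m(1-\alpha)}\alpha\leq\frac{\theta^{m-1}}\alpha. $$
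No other contribution increases, and the claim follows.

Initially $\Phi=0$. When the player wins, some active block of generation one has $\eta=r-1$, so
$\Phi\geq\theta^{r-1}$. By Markov's inequality this has probability at most $q\theta^{1-r}/\alpha$. To
conclude, we use $\theta\leq3/2$ and $\theta^{1/\alpha}\geq2$.
\end{proof}

\begin{proposition} \label{prop-transfer}
Suppose that an explorer making $q$ queries discovers the exit of $G$ with probability $p$. Then some explorer
making at most $q$ queries discovers the exit of $G_*$ with probability at least
$p-6q\sqrt r\,2^{-\sqrt r/2}$.
\end{proposition}

\begin{proof}
A player can simulate the explorer on $G_\infty$ by testing the decoys in the slots of each queried vertex.
This takes at most $2q$ tests. The runs on $G$ and on $G_\infty$ coincide until an alive block of generation
$r$ is tested. By Lemma \ref{lem-game}, the explorer has the stated success probability on $G_\infty$.

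Conditionally on $G_*$, the graph $G_\infty$ is obtained by hanging an independent random graph, possibly
empty, from each empty slot of $G_*$. The law of this graph depends only on the rank of the junction. An
explorer on $G_*$ knows the number of empty slots at each vertex it queries: a junction of rank at most $n-1$
and degree $d$ has $3-d$ of them. So it can generate the missing graphs and their labels by itself, and
simulate the run on $G_\infty$.
\end{proof}

\section{Crossing a glued tree} \label{sect-cross}

We now work in $G_*$, where all slots are filled independently with the same probability.

\begin{definition}
A {\em piece} is a cell together with all the blocks descending from the slots at its interior vertices. Its
rank and its terminals are those of the cell, and its other vertices are {\em interior}. A piece is
{\em crossed} if the second of its terminals to be discovered is discovered by a query to one of its interior
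vertices.
\end{definition}

The interior of a piece communicates with the rest of the graph only through the terminals. The law of a piece
depends only on its rank, and is symmetric in the two terminals.

The next lemma is the main step. After a first small piece has been crossed, the true way up is hidden in a
branching tree of decoys, and testing a candidate requires a second crossing. An induction based on the need
for two smaller successes is also used, for trees, in \cite{Has21,GHV21}. The last part of the proof is the
change of measure for size-biased branching processes, see \cite{LPP95}.

\begin{lemma} \label{lem-double}
Let $g\geq1$ and $h=g+2\lambda\leq n$. Let $X$ be a random piece of rank $h$, with terminals $x$ and $y$.
Consider an explorer on $X$ which starts at $x$ and makes at most $q$ queries, and put $Q=3q+1$. The
probability that it discovers $y$ without having crossed two vertex-disjoint pieces of rank $g$ is at most
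$$ Q^2M^{-\lambda}+Q(2/3)^\lambda. $$
\end{lemma}

\begin{proof}
We extend the strategy of the explorer arbitrarily to all sequences of answers. On any graph of maximum degree
three it discovers at most $Q$ vertices. Let $D$ be the cell underlying $X$. We call the side of $x$
{\em near} and the side of $y$ {\em far}. If $h<n$, we give $y$ two slots and fill them in the usual random
way, as for a head. This has no effect before $y$ is discovered.

\medskip\noindent{\em The first crossing.}
Before discovering $y$, the explorer must discover a far junction of rank $g$ of $D$. At the first time $\tau$
when this happens, it has crossed a piece $Y$ of rank $g$. We condition on the run up to time $\tau$,
including the identities of the discovered vertices. The slots at vertices not yet queried remain independent.
These include all slots at far junctions of $D$ of rank at least $g$, and all slots descending from them.

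Put $m=g+\lambda$. Let $Z\supset Y$ be the piece of rank $m$ whose cell lies in $D$, and let $z$ be its far
terminal. It suffices to bound the conditional probability of the event
\begin{equation} \label{eq-bad}
\text{$y$ is discovered before any piece of rank $g$ disjoint from $Z$ is crossed.}
\end{equation}

\medskip\noindent{\em The tree of candidates.}
We define a tree $U$ with root $z$, whose nodes are junctions of ranks $m,\dots,h$. Each node of rank less
than $h$ has two {\em ports}. For a head, these are its two slots. For a far junction of $D$, they are its
slot and its edge towards $y$. A port is {\em open} unless it is an empty slot. An open port leads into a fan
which has the node as a leaf. The root of this fan is, by definition, a child of the node in $U$. Thus $U$ has
height $\lambda$, and $y$ is one of its nodes of rank $h$.

The other $M-1$ leaves of each of these fans are terminals of pieces, which we call {\em side pieces}. Their
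ranks are at least $m$. They are disjoint from each other and from $Z$. A {\em low piece} is a piece of rank
$g$ whose cell lies in the cell of a side piece.

\medskip\noindent{\em Cutting the low pieces.}
We form a graph $X'$ as follows. Each low piece, with terminals $u$ and $u'$, is replaced by two independent
pieces of rank $g$. One has $u$ as a terminal and the other has $u'$. Their remaining terminals are new
vertices, which we call {\em dead ends}. If $u$ was discovered before time $\tau$, the copy at $u$ retains
what is already known about the low piece.

We couple the runs on $X$ and $X'$ by generating a low piece of $X$ only when one of its terminals is first
discovered, and taking it equal to the copy at that terminal in $X'$. The runs then coincide until, in $X'$,
either a dead end is discovered or both original terminals of a low piece have been discovered. If a dead end
comes first, a low piece is crossed in $X$. So (\ref{eq-bad}) implies that one of the following occurs in the
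run on $X'$:
\begin{itemize}
\item[(a)] both original terminals of some low piece are discovered;
\item[(b)] $y$ is discovered.
\end{itemize}
Let $F$ be the part of $X'$ reached from $z$ through its ports. It is attached to the rest of $X'$ only at
$z$. Under our conditioning it is unexplored and independent of the rest.

\medskip\noindent{\em The probability of (a).}
Consider a decoy which contributes a fan to $U$. After the cutting, the terminals of its low pieces on the
side opposite to its foot are disconnected from $x$. So (a) can only concern a low piece whose cell lies in
$D$. Let $u$ and $u'$ be its near and far terminals. Let $v\neq z$ be the ancestor of $u'$ of rank $m$ on the
far side, and let $O(u)$ be the set of the $M^\lambda$ far junctions of rank $g$ below $v$.

The tree between $v$ and $O(u)$ is a copy of $\Tree(w^\lambda)$ contained in $F$. Its automorphisms act
transitively on $O(u)$. They preserve the conditional law of $X'$, because the graphs hanging from this tree
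are independent, with laws depending only on the depth. Hence the probability that $u$ and $u''$ are both
discovered is the same for all $u''\in O(u)$. Therefore
$$ \Prob(\text{a})\leq M^{-\lambda}\sum_u\sum_{u''\in O(u)}\Prob(\text{$u$ and $u''$ are discovered})
\leq Q^2M^{-\lambda}. $$

\medskip\noindent{\em The probability of (b).}
Fix the part of $X'$ outside $F$, with its labels. The explorer then acts on $F$ as an explorer started at
$z$. Number the two ports of each node by $0$ and $1$ at random, without telling the explorer. A node of rank
$h$ now has an address in $\{0,1\}^\lambda$, and the address of $y$ is uniform.

In a fan of $U$, each terminal of a side piece carries one slot and one half of the cut side piece. These
attachments are independent. Their law depends on the rank, but not on whether the fan belongs to $D$ or to a
decoy. What lies beyond a node of rank $h$ also has the same law for $y$ as for a head. Let $F_0$ be the
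random graph built from fans with these attachments, in which {\em every} port is open independently with
probability $3/4$. Given that $y$ has address $\sigma$, the graph $F$ is distributed as $F_0$ conditioned on
the existence of the node $\sigma$. This event has probability $(3/4)^\lambda$. Writing $\Prob_0$ for the law
of the run on $F_0$, we obtain
$$ \Prob(\text{b})=2^{-\lambda}\sum_{\sigma\in\{0,1\}^\lambda}(4/3)^\lambda\,
\Prob_0(\text{the node $\sigma$ exists and is discovered})\leq Q(2/3)^\lambda. \qedhere $$
\end{proof}

\begin{proposition} \label{prop-ideal}
An explorer making at most $2^s$ queries discovers the exit of $G_*$ with probability at most
$2\cdot2^{-J}$.
\end{proposition}

\begin{proof}
The explorer discovers at most $Q=3\cdot2^s+1\leq2^J$ vertices. Call a piece of rank $h\geq2\lambda+1$
{\em lucky} if it is crossed but does not contain two disjoint crossed pieces of rank $h-2\lambda$.

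Fix $j\leq Q$. The $j$-th discovered vertex is a terminal of at most one piece. Suppose that it is the first
terminal of this piece to be discovered. Then the interior of the piece is unexplored. Conditionally on the
past and on the rest of the graph, the piece has its usual law. Until the second terminal is discovered, our
explorer acts on it as an explorer started at the first terminal. So Lemma \ref{lem-double} bounds the
probability that this piece is lucky. Summing over $j$, a lucky piece exists with probability at most
$$ Q^3M^{-\lambda}+Q^2(2/3)^\lambda\leq2^{-3J}+2^{-J}, $$
where we used $\lambda=6J$ and $(2/3)^6<1/8$.

Suppose that no piece is lucky and that the exit is discovered. The explorer must have discovered a junction
of rank $n$ on the exit side of the core. The first time it did so, it crossed a piece of rank
$n=2\lambda J+1$. By induction on $i\leq J$, this piece contains $2^i$ pairwise disjoint crossed pieces of
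rank $n-2\lambda i$. For $i=J$, their terminals give $2^{J+1}>Q$ discovered vertices, which is a
contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th-main}]
Parts 1 and 2 are Lemma \ref{lem-size} and Proposition \ref{prop-walk}. For part 3, take as names distinct
uniformly random strings of length $\Lambda=\lceil\log_2N_0\rceil+2J$. Consider an algorithm making $q=2^s$
queries. At any time it has seen or tried at most $4q+1$ strings. So the probability that it ever queries or
outputs a valid name which it has not been given is at most
\begin{equation} \label{eq-names}
\frac{(q+1)N_0}{2^\Lambda-4q-1}\leq2^{-J}.
\end{equation}
Outside this event, the algorithm can be simulated by an explorer. The explorer assigns a fresh random name to
each discovered vertex and declares all other queried strings invalid. The simulated algorithm succeeds only
if the exit is discovered.

By Propositions \ref{prop-transfer} and \ref{prop-ideal}, and since $\sqrt r=8J$ and $J\geq3$, an explorer
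making $q$ queries discovers the exit of $G$ with probability at most
\begin{equation} \label{eq-explorer}
2\cdot2^{-J}+12J\,2^{-3J}\leq3\cdot2^{-J}.
\end{equation}
The success probability of the algorithm is thus at most $4\cdot2^{-J}=2^{-s}$.
\end{proof}

The separation does not depend on having to output a vertex. It also holds for estimating a single number
attached to the entrance.

\begin{corollary} \label{cor-return}
Let $s\geq3$ and $T=Cs^4$. On series-parallel graphs of maximum degree three, a quantum algorithm estimates
$R_T$ within $1/20$, with probability at least $2/3$, using $s^{4+o(1)}$ queries. A classical algorithm with
the same guarantee needs more than $2^s$ queries.
\end{corollary}

\begin{proof}
Draw $t$ with density $\rho$ and apply the Hadamard test to $e^{-itA}$ and $\din$. The outcome is $\pm1$ and
has mean $R_T$, so a constant number of repetitions suffices.

By Proposition \ref{prop-walk}, $R_T(G)-R_T(G^+)>1/10$. An estimate within $1/20$ therefore distinguishes $G$
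from $G^+$, with acceptance probabilities differing by at least $1/3$. But the runs of an explorer on these
two graphs coincide until the exit is discovered. Apply (\ref{eq-names}) to both graphs, and then
(\ref{eq-explorer}). For a classical algorithm making $2^s$ queries, the acceptance probabilities differ by at
most $5\cdot2^{-J}<1/3$.
\end{proof}

\begin{remark}
On the welded trees, the classical lower bound is a fixed power of the number $N$ of vertices. Ours, like that
of \cite{GHV21}, is exponential in a power of $\log N$. We do not know whether a bound $N^{\Omega(1)}$ is
possible for planar graphs which the walk traverses in polylogarithmic time.
\end{remark}

\begin{remark}
The oracle is the usual adjacency oracle, and it does not supply a planar embedding. The proof uses this: the
cyclic order of the neighbours would show which vertices on the two sides of a cell correspond to each other,
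and the bound on (a) in Lemma \ref{lem-double} would fail. Our results do not cover an oracle which also gives
the embedding.
\end{remark}

\end{document}
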